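\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openq}[theorem]{Question}
\newtheorem{question}{Question}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmR}{Theorem R}
\newtheorem*{thmLP}{Theorem LP}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\E{{\mathbb E}}
\def\H{{\cal H}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\la{\lessapprox}

\begin{document}
\title{Sharp growth conditions for weak hypercyclicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a sharp analog of Kitai's criterion for the weak topology of a Hilbert space. Let $\{a_n\}$ be a non-decreasing sequence of positive numbers. The existence of a dense set of vectors $x$ with a square summable backward orbit and with $\|T^nx\|=O(a_n)$ forces an operator $T$ to be weakly hypercyclic if and only if $\sum n^{-1}a_n^{-2}=\infty$. For bounded orbits it suffices that the backward orbits tend to zero, and this remains true on $L_p$ for $2\leq p<\infty$. In particular, a conjecture of Feldman holds on Hilbert spaces. We also address Shkarin's problem of describing weakly hypercyclic and weakly supercyclic bilateral weighted shifts. For arbitrary weights we give explicit conditions which are necessary on $\ell_p(\Z)$ and sufficient on $\ell_s(\Z)$ for $s>p(3p-4)/(2p-2)$. Under monotonicity assumptions they are sufficient for all $s>p$. Finally, for $p>2$ there is a compact weakly supercyclic shift on $\ell_p(\Z)$ which is not supercyclic.
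\end{abstract}

\section{Introduction}

We write $\N$ for the positive integers, $\N_0$ for the non-negative integers and $\T$ for the unit circle. Banach spaces are complex and separable, operators are linear and bounded, and $q=p/(p-1)$.

An operator $T$ on a Banach space $X$ is {\it weakly hypercyclic} if some orbit $\{T^nx:n\in\N_0\}$ is dense in the weak topology. It is {\it weakly supercyclic} if the scalar multiples of some orbit form a weakly dense set. With the norm topology one obtains {\it hypercyclicity} and {\it supercyclicity}. We refer to \cite{bm}, in particular to Chapter~10, for background. A {\it trajectory} of $x$ is a sequence $\{x_k\}_{k\in\Z}$ with $x_0=x$ and $Tx_k=x_{k+1}$. Its left half is called a {\it backward orbit} of $x$.

The basic source of hypercyclic operators is the criterion of Kitai \cite{kit} and of Gethner and Shapiro \cite{gs}. It implies that $T$ is hypercyclic if a dense set of vectors have trajectories tending to zero in both directions. Only the norms along the trajectories have to be estimated.

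The known criteria for the weak topology ask for more structure. Chan and Sanders \cite{cs} found the first weakly hypercyclic non-hypercyclic operator among weighted shifts. Shkarin's criterion \cite[Proposition~2.4]{sh1} requires upper $\ell_p$-estimates for sequences built from an orbit. His later criteria \cite[Theorems~1.1 and~1.2]{sh2} require $T$ to act isometrically on a dense invariant inner product space. Feldman \cite{fe} conjectured an affirmative answer to the following question.

\begin{question}
Suppose that each vector has a backward orbit tending to zero in norm and that $T^nx\to0$ weakly for a dense set of $x$. Is $T$ weakly hypercyclic?
\end{question}

In \cite{sh2} it is observed that the answer is negative on $\ell_p$ for $1<p<2$, and the Hilbert space case is recorded as open. We show that there the answer is affirmative and that weak convergence is not needed. Recall that $X$ is {\it $2$-smooth} if for some $K$
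\begin{equation}\label{smooth}
\|x+y\|^2+\|x-y\|^2\leq2\|x\|^2+K\|y\|^2\quad\text{for all }x,y\in X.
\end{equation}
Such spaces are reflexive. They include Hilbert spaces and $L_p$ for $2\leq p<\infty$.

\begin{theorem}\label{bdd}
Let $T$ be an operator on a $2$-smooth Banach space. Suppose that each vector from a dense set has a bounded trajectory $\{x_k\}$ with $\|x_k\|\to0$ as $k\to-\infty$. Then $T$ is weakly hypercyclic.
\end{theorem}

Our main result allows the orbits to tend to infinity.

\begin{theorem}\label{main}
Let $T$ be an operator on a Hilbert space and let $\{b_n\}_{n\in\N}$ be a non-decreasing sequence of positive numbers with $\sum b_n^{-1}=\infty$. Suppose that each vector from a dense set has a trajectory satisfying
\begin{equation}\label{energy}
\sum_{k=-\infty}^n\|x_k\|^2=O(b_n)\quad\text{as }n\to\infty.
\end{equation}
Then $T$ is weakly hypercyclic.
\end{theorem}

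Nothing is assumed about the angles between the vectors $x_k$. The orthogonality needed for weak density is produced in the course of the proof.

To see that the rate is exact we turn to {\it bilateral weighted shifts} $Te_n=w_ne_{n-1}$ on $\ell_p(\Z)$, where $\{w_n\}_{n\in\Z}$ is a bounded sequence of non-zero scalars. Define $v_n>0$ by
$$
v_0=1,\qquad v_{n-1}=|w_n|v_n\quad(n\in\Z).
$$
Thus $v_{-k}$ is the norm of the $k$-th term of the trajectory of $e_0$.

\begin{theorem}\label{series}
Let $2\leq p<\infty$ and let $T$ be a bilateral weighted shift such that $|w_n|\geq1$ for $n\leq0$ and $\sum_{n\geq1}v_n^p<\infty$. If
\begin{equation}\label{div}
\sum_{n=1}^\infty\bigl(\sqrt n\,v_{-n}\bigr)^{-q}=\infty,
\end{equation}
then $T$ is weakly hypercyclic on $\ell_p(\Z)$. The converse holds if $n^{1/p-1/2}v_{-n}$ is non-decreasing for large $n$. In particular, it always holds for $p=2$.
\end{theorem}

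\begin{corollary}\label{sharp}
For a non-decreasing sequence $\{a_n\}_{n\in\N}$ of positive numbers the following are equivalent:
\begin{itemize}\itemsep=-2pt
\item[\rm(a)] $\sum n^{-1}a_n^{-2}=\infty$;
\item[\rm(b)] a Hilbert space operator $T$ is weakly hypercyclic whenever there is a dense set of vectors $x$ which have a square summable backward orbit and satisfy $\|T^nx\|=O(a_n)$.
\end{itemize}
\end{corollary}

For instance, growth of order $(\log n)^{1/2}$ is admissible, while growth of order $(\log n)^{1/2+\epsilon}$ is not.

Hypercyclic and supercyclic shifts were described by Salas \cite{sa1,sa2}. By \cite[Theorem~1.6]{sh1}, his conditions also describe weak hypercyclicity for $p<2$ and weak supercyclicity for $p\leq2$. The remaining cases form Problem~6.10 of \cite{sh1}.

\begin{question}
Which weight sequences give weakly hypercyclic shifts on $\ell_p(\Z)$ for $p\geq2$, and which give weakly supercyclic shifts for $p>2$?
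\end{question}

Sufficient conditions are given in \cite{cs} and \cite[Proposition~3.4]{sh1}. Theorem~\ref{series} answers Question~2 for one class of weights. For arbitrary weights we obtain a two-sided result.

Let $k\in\N_0$, let $A\subset\N$ have $N$ elements and let $\rho:A\to(0,\infty)$. Extend $\rho$ to $\Z$ by $\rho(0)=1$ and by zero elsewhere, and put
\begin{equation}\label{and}
a(n,d)=v_{d+k}\,\frac{\rho(n+d)}{\rho(n)}\qquad(n\in A,\ d\in\Z\setminus\{0\}).
\end{equation}
We say that $T$ satisfies $(S_p)$ if for each $k\in\N_0$ and $\delta>0$ there are such $A$ and $\rho$, with $N$ arbitrarily large, for which
\begin{align}
\sum_{n\in A}\rho(n)^pv_{n+k}^p&\leq N^\delta,\label{c1}\\
\sup_{d\neq0}\sum_{n\in A}a(n,d)^q&\leq N^{1+\delta},\label{c2}\\
\sum_{d\neq0}\Bigl(\sum_{n\in A}a(n,d)^2\Bigr)^{p/2}&\leq N^{p+\delta}.\label{c3}
\end{align}
We say that $T$ satisfies $(H_p)$ if this can be done with $\rho=1$ on $A$.

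\begin{theorem}\label{gen}
Let $T$ be a bilateral weighted shift and $2\leq p<\infty$. If $T$ is weakly hypercyclic on $\ell_p(\Z)$, then it satisfies $(H_p)$. If it satisfies $(H_p)$, then it is weakly hypercyclic on $\ell_s(\Z)$ for each
$$
s>\phi(p)=\frac{p(3p-4)}{2p-2}.
$$
The same statements hold for weak supercyclicity and $(S_p)$.
\end{theorem}

Note that $p\leq\phi(p)\leq\min\{2p-2,3p/2\}$. Hence $T$ is weakly hypercyclic on some $\ell_p(\Z)$ exactly when some $(H_p)$ holds. It is weakly hypercyclic on every $\ell_p(\Z)$ with $p>2$ exactly when $(H_p)$ holds for every $p>2$. For general weights we have not closed the gap between $p$ and $\phi(p)$, so Question~2 is not answered in full. For monotone $v_n$ only the endpoint is left.

\begin{theorem}\label{mon}
Let $T$ be an invertible bilateral weighted shift and $2\leq p<s<\infty$.
\begin{itemize}\itemsep=-2pt
\item[\rm(a)] If $|w_n|\geq1$ for all $n$, then $(H_p)$ implies weak hypercyclicity on $\ell_s(\Z)$.
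\item[\rm(b)] If $|w_n|\geq1$ for $n\leq0$ and $|w_n|\leq1$ for $n>0$, then $(S_p)$ implies weak supercyclicity on $\ell_s(\Z)$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{power}
Let $2<p<\infty$, $\alpha\geq0$ and $v_n=(1+|n|)^\alpha$. Put
$$
\alpha_p=\frac{(p-1)(p-2)}{p(3p-4)}.
$$
The shift is weakly supercyclic on $\ell_p(\Z)$ if $\alpha<\alpha_p$, and it is not if $\alpha>\alpha_p$.
\end{corollary}

The case $\alpha=0$ is the positive part of \cite[Theorem~1.5]{sh1}. The next consequence of Theorem~\ref{gen} answers the part of \cite[Question~6.3]{sh1} concerning compact operators.

\begin{proposition}\label{comp}
There is a bilateral weighted shift which is compact, weakly supercyclic and not supercyclic on each $\ell_p(\Z)$ with $2<p<\infty$.
\end{proposition}

Section~2 contains one sufficient and one necessary condition for membership in a weak closure. Theorems~\ref{bdd} and~\ref{main} are proved in Section~3, and Theorem~\ref{series} and Corollary~\ref{sharp} in Section~4. The remaining results are proved in Section~5. Section~6 contains remarks and open problems.

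\section{Weak closures}

\subsection{A sufficient condition}

For finitely many vectors $y_j\in X$ and a probability vector $\mu=\{\mu_j\}$ put
$$
\omega_\mu(y_j)=\sup_{f\in X^*,\ \|f\|\leq1}\sum_j\mu_j|f(y_j)|=\sup_{|t_j|\leq1}\Bigl\|\sum_j\mu_jt_jy_j\Bigr\|.
$$
The symbols $\sigma_j$ denote independent random signs taking the values $\pm1$ with equal probabilities.

\begin{lemma}\label{baire}
Let $T$ be an operator on $X$ and let $D\subseteq X$ be dense.
\begin{itemize}\itemsep=-2pt
\item[\rm(a)] Suppose that for all $u,z\in D$ and $\epsilon>0$ there are $x\in X$, finitely many $n_j\in\N_0$ and $\lambda_j\in\C$, and a probability vector $\mu$ such that
$$\|x-u\|<\epsilon\quad\text{and}\quad\omega_\mu(\lambda_jT^{n_j}x-z)<\epsilon.$$
Then $T$ is weakly supercyclic. If one can always take $\lambda_j=1$, then $T$ is weakly hypercyclic.
\item[\rm(b)] Suppose that for all $u,z\in D$ and $\epsilon>0$ there are a non-random $\mu$ and random $x$ and $n_j$ such that
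$$\E\|x-u\|<\epsilon\quad\text{and}\quad\E\,\omega_\mu(T^{n_j}x-\sigma_jz)<\epsilon.$$
Then $T$ is weakly hypercyclic.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For fixed $z$ and $\epsilon$, the set of $x$ satisfying the second inequality for some $n_j,\lambda_j,\mu$ is open and dense. By the Baire theorem, one $x$ belongs to all these sets for $z$ in a countable dense subset of $D$ and $\epsilon\in\{1/m:m\in\N\}$. Given $f_1,\dots,f_l$ in the unit ball of $X^*$, averaging with respect to $\mu$ gives $j$ with $\sum_i|f_i(\lambda_jT^{n_j}x-z)|<l\epsilon$. So all these $z$ lie in the weak closure of the set of multiples of the orbit of $x$, or of the orbit itself if $\lambda_j=1$.

(b) With probability at least $1/2$ the set $\{j:\sigma_j=1\}$ has $\mu$-measure at least $1/2$. With probability greater than $1/2$ both random quantities are less than $4\epsilon$. Take an outcome in both events, restrict $\mu$ to $\{j:\sigma_j=1\}$, normalize it and apply (a).
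\end{proof}

\subsection{A necessary condition}

We use the following form of Ball's complex plank theorem \cite{ball}.

\begin{thmB}
If $y_n$ are non-zero vectors in a Hilbert space and $\sum\|y_n\|^{-2}<\infty$, then there is a vector $f$ with $|\langle y_n,f\rangle|\geq1$ for all $n$.
\end{thmB}

Both this theorem and random functionals were used to study weak closures in \cite[Section~5]{sh1}. Here we apply them one after the other, together with a change of density in the spirit of Maurey \cite{mau}. Let $2\leq p<\infty$ and $0<t<q$, and let $\{y_n\}$ be a sequence of non-zero vectors in $\ell_p$. For a non-negative $h\in\ell_1$ put
$$
R_n(h)=1+\sum_dh_d^{1-2/p}|y_n(d)|^2,\qquad C_n(h)=1+\sum_dh_d|y_n(d)|^t,
$$
where $0^0=1$.

\begin{lemma}\label{sep}
If $\sum_nR_n(h)^{-1}C_n(h)^{-m}<\infty$ for some $h$ and some $m\in\N_0$, then zero is not in the weak closure of $\{y_n\}$.
\end{lemma}

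\begin{proof}
Increasing $h$, we may assume that all $h_d$ are positive. Let $\theta_d$ be independent copies of a rotation invariant complex $t$-stable variable $\theta$. Thus $\sum c_d\theta_d$ is distributed as $\|c\|_t\theta$, the density of $\theta$ is bounded, and ${\mathbb P}(|\theta|>x)=O(x^{-t})$. Put $f_d=h_d^{1/t}\theta_d$. Since $q>t$, we have $\E\min\{1,|f_d|^q\}=O(h_d)$, so $f\in\ell_q$ almost surely. The variable $\langle y_n,f\rangle$ is distributed as $(C_n(h)-1)^{1/t}\theta$. Since $t<2$, it follows that ${\mathbb P}(|\langle y_n,f\rangle|\leq1)\leq c/C_n(h)$ with $c$ independent of $n$.

Take $m$ independent copies of $f$, and let $F$ be the set of $n$ for which all of them have modulus at most $1$ at $y_n$. The expectation of $\sum_{n\in F}R_n(h)^{-1}$ is finite, so we can fix an outcome for which this sum is finite. Multiplication by $h^{1/2-1/p}$ is an injective operator from $\ell_p$ to $\ell_2$, and the image of $y_n$ has squared norm $R_n(h)-1$. By Theorem~B, one more functional has modulus at least $1$ at each $y_n$ with $n\in F$. These $m+1$ functionals separate zero from $\{y_n\}$.
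\end{proof}

\begin{proposition}\label{extract}
Let $2\leq p<\infty$ and let zero be in the weak closure of a sequence of non-zero vectors $y_n\in\ell_p$. Then for each $\delta>0$ there are finite sets $A$ of arbitrarily large cardinality $N$ such that
$$
\sup_d\sum_{n\in A}|y_n(d)|^q\leq N^{1+\delta}\quad\text{and}\quad\sum_d\Bigl(\sum_{n\in A}|y_n(d)|^2\Bigr)^{p/2}\leq N^{p+\delta}.
$$
\end{proposition}

\begin{proof}
Choose $m\in\N$ and $0<t<q$ with $1/m+q-t<\delta$. The set $Q=\{h\geq0:\|h\|_1\leq1\}$ is compact for coordinatewise convergence, and $R_n$ and $C_n$ are continuous on it. For a finite set $F$ let
$$
\Phi=\min_{h\in Q}\sum_{n\in F}R_n(h)^{-1}C_n(h)^{-m}.
$$
By compactness and Lemma~\ref{sep}, $\Phi$ is unbounded as $F$ varies. Fix $F$ with $\Phi\geq1$ large, let $h$ be a minimizer, and consider the probability vector $\mu_n=(\Phi R_n(h)C_n(h)^m)^{-1}$ on $F$.

Let $g\in Q$. Since $R_n$ is concave and $C_n$ is affine, minimality gives
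$$
\sum_{n\in F}\mu_n\Bigl(1-\tau+\tau\frac{R_n(g)}{R_n(h)}\Bigr)^{-1}\Bigl(1-\tau+\tau\frac{C_n(g)}{C_n(h)}\Bigr)^{-m}\geq1\quad\text{for }0\leq\tau\leq1.
$$
Differentiating at $\tau=0$, we get
\begin{equation}\label{kkt}
\sum_{n\in F}\mu_n\Bigl(\frac{R_n(g)}{R_n(h)}+m\frac{C_n(g)}{C_n(h)}\Bigr)\leq m+1.
\end{equation}
For some $j\in\N$ the set $A=\{n:2^{-j}<\mu_n\leq2^{1-j}\}$ has $\mu$-measure at least $1/(j(j+1))$. Then $N=|A|\geq2^{j-1}/(j(j+1))$. For $n\in A$ we have $\Phi R_n(h)C_n(h)^m<2^j$. Hence $2^j>\Phi$, $R_n(h)\leq2^j$ and $C_n(h)\leq2^{j/m}$. By (\ref{kkt}),
$$
\sum_{n\in A}R_n(g)\leq(m+1)4^j\quad\text{and}\quad\sum_{n\in A}C_n(g)\leq2^{1+j+j/m}.
$$
Taking suprema over $g\in Q$, we obtain
$$
\Bigl\|\sum_{n\in A}|y_n|^2\Bigr\|_{p/2}\leq(m+1)4^j\quad\text{and}\quad\sup_d\sum_{n\in A}|y_n(d)|^t\leq2^{1+j+j/m}.
$$
The first inequality gives $|y_n(d)|\leq\sqrt{m+1}\,2^j$. The second then yields $\sup_d\sum_{n\in A}|y_n(d)|^q=O(2^{j(1+1/m+q-t)})$. Since $j$ is arbitrarily large, the result follows.
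\end{proof}

\section{Operators with slowly growing orbits}

\subsection{Proof of Theorem~\ref{bdd}}

Let $\{u_k\}$ and $\{z_k\}$ be trajectories bounded by $C$ and tending to zero as $k\to-\infty$. We verify the hypothesis of Lemma~\ref{baire}(b) for $u_0$ and $z_0$.

Let $U$ be the ball of radius $C$ with the weak topology. Then $(U\times U)^\Z$ is compact and metrizable, and the shift acts on it as a homeomorphism. Choose a point $\{(\tilde u_k,\tilde z_k)\}$ in a minimal subset of the forward limit set of $\{(u_k,z_k)\}$. There are $m_l\to\infty$ and $t_l\to\infty$ such that for $\zeta\in\{u,z\}$ and each $k\in\Z$,
$$
\zeta_{k+m_l}\to\tilde\zeta_k\quad\text{and}\quad\tilde\zeta_{k-t_l}\to\tilde\zeta_k\quad\text{weakly as }l\to\infty.
$$

Fix $N\in\N$ and $\eta\in(0,1)$. We construct integers $0=n_0<n_1<\dots<n_N$ and trajectories $g^0,\dots,g^N$.

Suppose that $n_j$ is chosen. Put $\zeta=u$ if $j=0$ and $\zeta=z$ otherwise. By Mazur's theorem there is a finitely supported probability vector $\{c_t\}_{t\in\N}$ such that $\|\zeta_{-t}\|<\eta$ on its support and $\|\tilde\zeta_{-n_j}-\sum c_t\tilde\zeta_{-n_j-t}\|<\eta$. Define
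$$
g^j_k=\zeta_{k-n_j}-\sum_tc_t\zeta_{k-n_j-t}.
$$
Then $\|g^j_k\|\leq2C$ and $\|g^j_{n_j}-\zeta_0\|<\eta$. Moreover, $g^j_{m_l}$ converges weakly to a vector of norm less than $\eta$.

Suppose now that $n_i$ and $g^i$ are chosen for $i<j$. Let $E_j$ be the span of $\{g^i_{n_k}:i,k<j\}$. Take a finite set $F_j$ in the unit ball of $X^*$ with $\max_{f\in F_j}|f(s)|\geq(1-\eta)\|s\|$ for $s\in E_j$. Choose $n_j>n_{j-1}$ among the $m_l$ so large that
$$
|f(g^i_{n_j})|<\eta\ \text{ for }f\in F_j,\ i<j,\qquad\|z_k\|<\eta\ \text{ for }k\leq n_{j-1}-n_j.
$$
The last condition ensures that $\|g^j_{n_i}\|<2\eta$ for $i<j$. This completes the construction.

With the convention $\sigma_0=1$, put $x=\sum_{j=0}^N\sigma_jg^j_0$ and $y_j=\sum_{i<j}\sigma_ig^i_{n_j}$. Then
$$
\|x-u_0\|\leq(2N+1)\eta\quad\text{and}\quad\|T^{n_j}x-\sigma_jz_0-y_j\|\leq(2N+1)\eta\quad(1\leq j\leq N).
$$
Repeated use of (\ref{smooth}) gives $\E\|y_j\|^2\leq4KC^2j$. Let $\Sigma=\sum_{j=1}^N1/j$ and $\mu_j=1/(j\Sigma)$. For $|\tau_i|\leq1$ put $s_j=\sum_{i=1}^j\mu_i\tau_iy_i$. Since $s_{j-1}\in E_j$, testing against $F_j$ gives
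$$
\|s_{j-1}-\mu_j\tau_jy_j\|\geq(1-\eta)\|s_{j-1}\|-N\eta.
$$
By (\ref{smooth}), $\|s_j\|^2\leq\|s_{j-1}\|^2+K\mu_j^2\|y_j\|^2+O(\eta)$, where the implied constant depends only on $N$ and $C$. Hence
$$
\E\,\omega_\mu(y_j)^2\leq4K^2C^2/\Sigma+O(\eta).
$$
It remains to take $N$ large and then $\eta$ small.\qed

\subsection{Proof of Theorem~\ref{main}}

When the orbits grow we can no longer wait for a weak limit to be approached, and the times $n_j$ will be of polynomial size in $j$. We first modify the trajectories so that their convolutions are controlled by the $\ell_2$-norm of the coefficients. Then, at each time $n_j$, we cancel the part of the error lying in the directions which the trajectories visit often. This needs only small coefficients, so it hardly affects the other times. The remaining errors turn out to be almost orthogonal.

Put $L_r=2^{1500r}$ for $r\in\N$. The first step uses the classical device of damping by an outer function.

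\begin{lemma}\label{filter}
Let $\{x_k\}$ be a trajectory satisfying $(\ref{energy})$ and let $\epsilon>0$. There are a trajectory $\{x'_k\}$ with $\|x'_0-x_0\|<\epsilon$ and a constant $C$ such that for all $r\in\N$ and all finitely supported scalar sequences $\{c_m\}_{m\geq0}$,
$$
\sum_{k\leq3L_r}\|x'_k\|^2\leq Cb_{3L_r}\quad\text{and}\quad\sum_{k\leq3L_r}\Bigl\|\sum_mc_mx'_{k-m}\Bigr\|^2\leq Cr^2b_{3L_r}\|c\|_2^2.
$$
\end{lemma}

\begin{proof}
Let $\H$ be the Hilbert space, and integrate over $\T$ with respect to the normalized Lebesgue measure. The function $X_r(\zeta)=\sum_{k\leq3L_r}x_k\zeta^k$ belongs to $L_2(\T,\H)$. By (\ref{energy}), the function
$$
g(\zeta)=\sum_{r=1}^\infty\frac{\|X_r(\zeta)\|^2}{r^2b_{3L_r}}
$$
is integrable. For $\tau>0$ let $\psi(\zeta)=\sum_{t\geq0}\psi_t\zeta^t$ be the outer function with $|\psi|^2=(1+\tau g)^{-1}$ on $\T$ and $\psi_0>0$. As $\tau\to0$,
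$$
\psi_0=\exp\Bigl(-\frac12\int\log(1+\tau g)\Bigr)\to1\quad\text{and}\quad\|1-\psi\|_2^2\leq2-2\psi_0\to0.
$$
Put $x'_k=\sum_{t\geq0}\psi_tx_{k-t}$. By the Cauchy--Schwarz inequality these series converge absolutely and $x_0'\to x_0$ as $\tau\to0$. Clearly $\{x'_k\}$ is a trajectory.

For $k\leq3L_r$ the vector $\sum_mc_mx'_{k-m}$ is the $k$-th Fourier coefficient of $(\sum c_m\zeta^m)\psi X_r$. Both estimates now follow from Parseval's identity, because $|\psi|\leq1$ and $|\psi|^2\|X_r\|^2\leq\tau^{-1}r^2b_{3L_r}$ on $\T$.
\end{proof}

The vectors $x'_0$ provided by the lemma form a dense set. Let $\{u_k\}$ and $\{z_k\}$ be two of the corresponding trajectories. We verify the hypothesis of Lemma~\ref{baire}(b) for $u_0$ and $z_0$.

For a pair $c=(c',c'')$ of finitely supported scalar sequences on $\Z$ define the trajectory
$$
[c]_k=\sum_m(c'_mu_{k-m}+c''_mz_{k-m}).
$$
Norms and supports of $c$ refer to both sequences together. Put $M_r=\max\{1,Cb_{3L_r}/L_r\}$ with $C$ large enough. By Lemma~\ref{filter} and a translation,
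\begin{align}
\sum_{k\leq3L_r}(\|u_k\|^2+\|z_k\|^2)&\leq L_rM_r,\label{t1}\\
\sum_{k\leq L_r}\|[c]_k\|^2&\leq r^2L_rM_r\|c\|_2^2\quad\text{if }{\rm supp}\,c\subset[-2L_r,\infty).\label{t2}
\end{align}
Since $\{b_n\}$ is monotone and $\sum b_n^{-1}=\infty$, we have $\sum M_r^{-1}=\infty$. The terms with $M_r>2^r$ have a finite sum. So for each $r_0\in\N$ there is a finite set $R$ of integers $r\geq r_0$ such that
$$
M_r\leq2^r\ \text{ for }r\in R\qquad\text{and}\qquad\Sigma=\sum_{r\in R}M_r^{-1}\geq r_0.
$$
We shall let $r_0\to\infty$. The constants in the symbols $O(\cdot)$ below do not depend on $r_0$ or $R$.

\smallskip
{\bf Random times.} The indices $i,j$ run over the union of the blocks $J_r=\{2^r,\dots,2^{r+1}-1\}$, $r\in R$. When $j\in J_r$ we write
$$
N=2^r,\qquad L=L_r=N^{1500},\qquad M=M_r\leq N.
$$
Split $(L/2,L]\cap\Z$ into $N$ consecutive intervals $I_j$, $j\in J_r$, of length $L/(2N)$. Choose $n_j$ uniformly in $I_j$, with all $n_j$ and $\sigma_j$ independent. The $n_j$ increase with $j$. Put $n_0=0$.

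\smallskip
{\bf The correcting operators.} Fix $r\in R$. Let $S$ be the operator $c\mapsto[c]_0$ on the space of pairs supported in $[-2L,2L]$, with the $\ell_2$-norm, and let $G=SS^*$. By (\ref{t1}), the trace of $G$ is at most $LN$. Let $P_r$ be the spectral projection of $G$ for the interval $(LN^{-20},\infty)$. Its rank is at most $N^{21}$. Put $\gamma_r(h)=S^*G^{-1}P_rh$, where the inverse is taken on the range of $P_r$. Then
\begin{equation}\label{gam}
[\gamma_r(h)]_0=P_rh,\qquad\|\gamma_r(h)\|_2\leq N^{10}L^{-1/2}\|h\|,\qquad\|\gamma_r(h)\|_1\leq4N^{10}\|h\|.
\end{equation}

Let $c$ be non-random and supported in $[-L,L]$, and let $f\in\H$. Minkowski's inequality, together with (\ref{t1}) and the bound $\|G(I-P_r)\|\leq LN^{-20}$, gives
\begin{align}
\sum_{j\in J_r}\E\|[c]_{n_j}\|^2&\leq2NM\|c\|_1^2,\label{ea}\\
\E|\langle(I-P_r)[c]_{n_j},f\rangle|^2&\leq2N^{-19}\|c\|_1^2\|f\|^2\quad(j\in J_r).\label{eb}
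\end{align}
If $c$ is supported in $[-2L,\infty)$, $j\in J_r$ and $m\leq L$, then (\ref{t2}) gives
\begin{equation}\label{ec}
\E\|[c]_{n_j}\|^2\leq2N^4\|c\|_2^2\quad\text{and}\quad\E\|[c]_{m-n_j}\|^2\leq2N^4\|c\|_2^2.
\end{equation}
We apply these estimates conditionally on variables independent of $n_j$.

\smallskip
{\bf The vector $x$.} Define recursively, for $j\in J_r$,
$$
h_j=u_{n_j}+\sum_{i<j}\bigl(\sigma_iz_{n_j-n_i}-[c^i]_{n_j}\bigr),\qquad y_j=(I-P_r)h_j,
$$
and let $c^j$ be the translate of $\gamma_r(h_j)$ by $n_j$. Thus $[c^j]_k=[\gamma_r(h_j)]_{k-n_j}$ and $c^j$ is supported in $[-2L,3L]$. The objects $h_j,y_j,c^j$ depend only on the variables with indices at most $j$. Put
$$
x=u_0+\sum_j\bigl(\sigma_jz_{-n_j}-[c^j]_0\bigr),\qquad\Delta_{ij}=\sigma_jz_{n_i-n_j}-[c^j]_{n_i}.
$$
Since $[c^j]_{n_j}=h_j-y_j$, we have
\begin{equation}\label{orb}
x-u_0=\sum_j\Delta_{0j}\quad\text{and}\quad T^{n_i}x-\sigma_iz_0=y_i+\sum_{j>i}\Delta_{ij}.
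\end{equation}

\smallskip
{\bf The size of $h_j$.} We show by induction on $j$ that $\E\|h_j\|^2\leq j^4$ if $r_0$ is large. Let $j\in J_r$ and write
$$
h_j=h'_j-[c^{\rm old}]_{n_j}-[c^{\rm new}]_{n_j},\qquad h'_j=u_{n_j}+\sum_{i<j}\sigma_iz_{n_j-n_i}.
$$
Here $c^{\rm old}$ is the sum of $c^i$ over $i\leq N^{1/60}$, and $c^{\rm new}$ is the sum over $N^{1/60}<i<j$. The pair $c^{\rm old}$ is the same for all $j\in J_r$ and is supported in $[-L,L]$. The pair $c^{\rm new}$ is supported in $[-2L,\infty)$. By (\ref{gam}) and the induction hypothesis,
\begin{align*}
(\E\|c^{\rm old}\|_1^2)^{1/2}&\leq4\sum_{i\leq N^{1/60}}i^{12}\leq4N^{1/4},\\
(\E\|c^{\rm new}\|_2^2)^{1/2}&\leq\sum_{i>N^{1/60}}i^{12}(i/2)^{-750}=O(N^{-12}).
\end{align*}
Hence (\ref{ea}) and (\ref{ec}) give
\begin{equation}\label{new}
\sum_{l\in J_r}\E\|[c^{\rm old}]_{n_l}\|^2\leq32N^{3/2}M,\qquad\E\|[c^{\rm new}]_{n_j}\|^2=O(N^{-20}).
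\end{equation}
Averaging over the signs and then applying (\ref{ea}) to each of at most $2N$ terms, we get
$$
\sum_{l\in J_r}\E\|h'_l\|^2=\sum_{l\in J_r}\E\|u_{n_l}\|^2+\sum_{i<2N}\ \sum_{l\in J_r,\ l>i}\E\|z_{n_l-n_i}\|^2\leq4N^2M.
$$
Thus $\E\|h_j\|^2=O(N^3)$, which completes the induction for large $r_0$. The same estimates now give
\begin{equation}\label{block}
\sum_{j\in J_r}\E\|y_j\|^2\leq\sum_{j\in J_r}\E\|h_j\|^2=O(N^2M).
\end{equation}

\smallskip
{\bf Almost orthogonality.} Let $i<j\in J_r$. We have $h'_j-[c^{\rm old}]_{n_j}=[c]_{n_j}$, where $c$ is supported in $[-L,L]$ and $\|c\|_1\leq2N+\|c^{\rm old}\|_1$. The pair $(c,y_i)$ is independent of $n_j$, and $\E\|y_i\|^2=O(N^4)$. By (\ref{eb}), (\ref{new}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{orth}
\E|\langle y_j,y_i\rangle|\leq\sqrt2\,N^{-19/2}\,\E(\|c\|_1\|y_i\|)+O(N^{-8})=O(j^{-6}).
\end{equation}

\smallskip
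{\bf The effect on earlier times.} Let $i<j\in J_r$, where $i=0$ is allowed. Since $n_i<n_j$,
$$
\E\|z_{n_i-n_j}\|^2\leq\frac{2N}L\sum_{k<0}\|z_k\|^2.
$$
If $\{f_l\}$ is an orthonormal basis of the range of $P_r$, then
$$
\|[c^j]_{n_i}\|\leq\|h_j\|\Bigl(\sum_l\|[\gamma_r(f_l)]_{n_i-n_j}\|^2\Bigr)^{1/2}.
$$
By (\ref{gam}) and (\ref{ec}), the last sum has expectation at most $2N^{45}/L$. Since $L=N^{1500}$, the Cauchy--Schwarz inequality yields $\E\|\Delta_{ij}\|=O(j^{-6})$. Therefore
\begin{equation}\label{back}
\sum_{i<j}\E\|\Delta_{ij}\|\to0\quad\text{as }r_0\to\infty.
\end{equation}

\smallskip
{\bf Conclusion.} Put $\mu_j=1/(\Sigma NM)$ for $j\in J_r$. This is a probability vector. By (\ref{block}) and (\ref{orth}),
$$
\E\,\omega_\mu(y_j)^2\leq\sum_j\mu_j^2\,\E\|y_j\|^2+2\sum_{i<j}\E|\langle y_j,y_i\rangle|=O(1/\Sigma)+O(2^{-4r_0}).
$$
Together with (\ref{orb}) and (\ref{back}), this shows that $\E\|x-u_0\|$ and $\E\,\omega_\mu(T^{n_j}x-\sigma_jz_0)$ tend to zero as $r_0\to\infty$. Lemma~\ref{baire}(b) completes the proof.\qed

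\section{Weighted shifts and sharpness of Theorem~\ref{main}}

A bilateral weighted shift on $\ell_p(\Z)$ is isometrically similar to the operator $(Bx)(n)=x(n+1)$ on the space $X_p$ of sequences with finite norm $\|\{v_nx(n)\}\|_p$. We work with this model. Weak hypercyclicity and weak supercyclicity pass from $p$ to any larger exponent, because the inclusion has dense range.

\begin{lemma}\label{nec}
Let $B$ be weakly supercyclic on $X_p$ and $k\in\N_0$. Then there are an infinite set $\Lambda\subseteq\N$, a function $\rho:\Lambda\to(0,\infty)$ with $\sum_{n\in\Lambda}\rho(n)^pv_{n+k}^p<\infty$, and non-zero vectors $y_n\in\ell_p(\Z\setminus\{0\})$, $n\in\Lambda$, with the following properties. Zero is in the weak closure of $\{y_n\}$, and $|y_n(d)|\geq a(n,d)$, where $a(n,d)$ is defined as in $(\ref{and})$ with $A=\Lambda$. If $B$ is weakly hypercyclic, one can take $\rho=1$ on $\Lambda$.
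\end{lemma}

\begin{proof}
Finite dimensional subspaces are weakly nowhere dense, so finitely many terms of an orbit may be discarded. Hence there is a weakly supercyclic vector $x$ with $x(k)=1$. Put
$$
\Lambda=\{n\in\N:x(n+k)\neq0\},\quad\rho(n)=|x(n+k)|,\quad y_n(d)=v_{d+k}\frac{x(n+d+k)}{x(n+k)}.
$$
The map $y\mapsto y/y(k)$ is weakly continuous where it is defined, as in \cite[Lemma~5.5]{sh1}. So the indicator of $\{k\}$ is in the weak closure of $\{B^nx/x(n+k):n\in\Lambda\}$. Deleting the $k$-th coordinate, we see that zero is in the weak closure of $\{y_n\}$.

In the weakly hypercyclic case take $x$ with a weakly dense orbit and $|x(k)|>1$. Put $\Lambda=\{n\in\N:|x(n+k)|>1\}$ and $y_n(d)=v_{d+k}x(n+d+k)$, and approximate twice the indicator of $\{k\}$.

In both cases $|y_n(-n)|\geq a(n,-n)>0$. Thus $y_n\neq0$, and $\Lambda$ must be infinite.
\end{proof}

\begin{lemma}\label{suf}
Suppose that for each $k\in\N_0$ one can choose a finitely supported sequence $\xi$ on $\Z$ and a probability vector $\mu$ on its support so as to make the three quantities
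$$
\Theta_1=\|\{\xi(n)v_{n+k}\}_n\|_p,\qquad\Theta_2=\|\{\mu_nv_{k-n}/\xi(n)\}_n\|_p,\qquad\Theta_3=\omega_\mu(Y_n)
$$
arbitrarily small. Here $Y_n\in\ell_p(\Z)$ is given by $Y_n(0)=0$ and $Y_n(d)=v_{d+k}\xi(n+d)/\xi(n)$ for $d\neq0$. Then $B$ is weakly supercyclic on $X_p$. If this can be done with $\xi=1$ on the support of $\mu$, then $B$ is weakly hypercyclic.
\end{lemma}

\begin{proof}
Let $u$ and $z$ be supported in $[-k,k]$. Since $v_{d+j}\leq\|w\|_\infty^{k-j}v_{d+k}$ for $j\leq k$, the formula
$$
S_zy=\sum_dy(d)v_{d+k}^{-1}z(\cdot-d)
$$
defines an operator from $\ell_p(\Z)$ to $X_p$. Define $S_u$ in the same way. For $x=u+\sum_m\xi(m)z(\cdot-m)$ we have $\|x-u\|\leq\|S_z\|\Theta_1$ and
$$
\xi(n)^{-1}B^nx-z=S_zY_n+\xi(n)^{-1}v_{k-n}S_ue_{-n}.
$$
Hence $\omega_\mu(\xi(n)^{-1}B^nx-z)\leq\|S_z\|\Theta_3+\|S_u\|\Theta_2$, and Lemma~\ref{baire}(a) applies.
\end{proof}

We also need Rosenthal's inequalities \cite{ros}.

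\begin{thmR}
Let $p\geq2$ and let $\zeta_i$ be independent real random variables. If they are non-negative, then $\E(\sum\zeta_i)^p\leq C_p((\sum\E\zeta_i)^p+\sum\E\zeta_i^p)$. If they are symmetric, then $\E|\sum\zeta_i|^p\leq C_p((\sum\E\zeta_i^2)^{p/2}+\sum\E|\zeta_i|^p)$.
\end{thmR}

\subsection{Proof of Theorem~\ref{series}}

Put $t_n=(\sqrt n\,v_{-n})^{-q}$. The sequence $\{v_{-n}\}_{n\geq0}$ is non-decreasing, so $t_n\leq n^{-q/2}$.

Assume (\ref{div}) and fix $k$. Let $k<n_0<n_1$. For $n_0\leq n\leq n_1$ let $\xi(n)\in\{0,1\}$ be independent with $\E\xi(n)=n^{-1/2}$, and let $\xi=0$ elsewhere. In this part of the proof, sums over $n$ are restricted to $[n_0,n_1]$. We choose $n_0$ so large that $\Theta_1$ is small for every outcome, and then let $n_1\to\infty$.

Put $c_n=\sqrt n\,t_n\leq1$ and $Z=\sum c_n\xi(n)$. The mean of $Z$ is $\Sigma=\sum t_n$, which tends to infinity, and its variance is at most $\Sigma$. So $Z\geq\Sigma/2$ with probability tending to $1$. On this event put $\mu_n=c_n\xi(n)/Z$. Since $(c_nv_{-n})^p=t_n$, we have $(Z\Theta_2)^p\leq\Sigma$. Since $Y_n\geq0$,
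$$
(Z\Theta_3)^p=\sum_{d\neq0}v_{d+k}^pF(d)^p,\quad\text{where }F(d)=\sum_nc_n\xi(n)\xi(n+d).
$$
Splitting $F(d)$ according to the parity of $\lfloor n/|d|\rfloor$ gives two sums of independent variables, so Theorem~R applies.

For $d>0$ we have $\E F(d)\leq\sum c_n/n\leq\sum n^{-(q+1)/2}=O(1)$. Hence $\E F(d)^p=O(1)$, and the positive $d$ contribute $O(1)$ to the expectation. For the negative indices put $K(n,d)=(n(n-d))^{-1/2}$, where $n>d\geq1$. In this range $v_{k-d}\leq Cv_{-n}$, with $C$ depending only on $k$ and the weights. Therefore
$$
v_{k-d}^p\,\E F(-d)^p=O\Bigl(\Bigl(\sum_{n>d}K(n,d)t_n^{1/p}\Bigr)^p+\sum_{n>d}K(n,d)t_n\Bigr).
$$
Comparison with integrals gives
$$
\sum_{n>d}K(n,d)n^{-1/p}=O(d^{-1/p}),\quad\sum_{d<n}K(n,d)d^{-1/q}=O(n^{-1/q}),\quad\sum_{d<n}K(n,d)=O(1).
$$
By the Schur test, the first two bounds show that $K$ is a bounded kernel on $\ell_p$. Summing over $d$, we obtain $\E\sum_{d\neq0}v_{d+k}^pF(d)^p=O(\Sigma)$. So for some outcome $\Theta_2$ and $\Theta_3$ are $O(\Sigma^{1/p-1})$. By Lemma~\ref{suf}, $T$ is weakly hypercyclic.

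For the converse, suppose that $\sum t_n<\infty$ and that $T$ is weakly hypercyclic. The additional hypothesis says that $dt_d$ is non-increasing for large $d$. Apply Lemma~\ref{nec} with $k=0$, write $\Lambda=\{m_1<m_2<\dots\}$ and put $m_0=0$. Let $h_{-d}=t_d$ and $h_d=0$ for $d\in\N$. Then $h_{-d}^{1-2/p}v_{-d}^2=1/(dt_d)$. With $l=\lceil j/2\rceil$, at least $l$ of the differences $m_j-m_i$, $0\leq i<j$, are not less than $l$. Hence for large $j$,
$$
R_{m_j}(h)\geq l\cdot\frac1{lt_l}=\frac1{t_l}.
$$
So $\sum_jR_{m_j}(h)^{-1}<\infty$, which contradicts Lemma~\ref{sep} with $m=0$.\qed

\subsection{Proof of Corollary~\ref{sharp}}

Theorem~\ref{main} with $b_n=na_n^2$ shows that (a) implies (b). Suppose that (a) fails, and assume that $a_1=1$. Consider the shift on $\ell_2(\Z)$ with
$$
v_n=2^{-n}\quad\text{and}\quad v_{-n}=\min_{1\leq k\leq n}2^{n-k}a_k\qquad(n\in\N).
$$
Its weights lie in $[1,2]$ and $v_{-n}\leq a_n$. So all finitely supported vectors satisfy the conditions in (b). On the other hand,
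$$
\sum_n\frac1{nv_{-n}^2}\leq\sum_n\sum_{k\leq n}\frac{4^{k-n}}{ka_k^2}=\frac43\sum_k\frac1{ka_k^2}<\infty.
$$
By Theorem~\ref{series} this shift is not weakly hypercyclic.\qed

\section{Shifts with arbitrary weights}

The necessity of $(H_p)$ and $(S_p)$ in Theorem~\ref{gen} follows at once from Lemma~\ref{nec} and Proposition~\ref{extract}. For sufficiency we thin out the set $A$ at random and attach random signs to the remaining points. We use the non-commutative Khintchine inequality \cite{lp} in the following form; see also \cite[Chapter~4]{tr}.

\begin{thmLP}
For matrices $E_m$ of size $d_1\times d_2$,
$$
\E\Bigl\|\sum\sigma_mE_m\Bigr\|_{2\to2}^2\leq C\log(d_1+d_2)\Bigl(\Bigl\|\sum E_mE_m^*\Bigr\|+\Bigl\|\sum E_m^*E_m\Bigr\|\Bigr).
$$
\end{thmLP}

\begin{lemma}\label{matrix}
Let $2<s<\infty$, $s'=s/(s-1)$, $0<\theta\leq1$, and let $A$ be a set of $N\geq2$ integers. Let $b(n,d)\in[0,a]$ for $n\in A$ and $d\neq0$, with $b(n,d)=0$ if $n+d\notin A$. Suppose that this matrix has at most $D$ non-zero columns, at most $r$ non-zero entries in each column and at most $t$ in each row. Let $\chi_m\in\{0,1\}$, $m\in A$, have mean $\theta$ and be independent of each other and of the signs. Put $Y_n(d)=b(n,d)\chi_{n+d}\sigma_{n+d}$. Then
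$$
\frac1{\theta N}\,\E\sup_{\|g\|_{s'}\leq1}\sum_{n\in A}\chi_n|\langle Y_n,g\rangle|\leq C_s(Q_1+Q_2+Q_3)^{1/s}\log N,
$$
where
\begin{gather*}
Q_1=(a/N)^sN(1+\theta r)^{s-2}(1+\theta r+\theta t),\\
Q_2=(a/N)^sr^{s/2}D,\qquad Q_3=(a/N)^s\theta^{2-s}rD.
\end{gather*}
\end{lemma}

\begin{proof}
It suffices to consider real $g$. The supremum is the $\ell_{s'}\to\ell_1$ norm of $\sum_{n\neq m}\chi_n\chi_m\sigma_mE_{nm}$, where $E_{nm}$ has the single entry $b(n,m-n)$ in position $(n,m-n)$.

We first decouple. The matrix equals four times the average, over all $I\subseteq A$, of its part with $n\in I$ and $m\notin I$. In each such part the factors $\chi_n$ may be replaced by an independent copy $\chi'_n$. Restoring the mean zero terms with $m\in I$, and then the rows $n\notin I$, does not decrease the expected norm. So, at the cost of a factor $4$, we may replace $\chi_n$ by $\chi_n'$ in the supremum while keeping $Y_n$ unchanged.

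Let $Y$ be the matrix with rows $Y_n$ and let $\sigma_n'$ be new independent signs. Conditionally on $Y$, symmetrization and the contraction principle for the $1$-Lipschitz function $|\cdot|$ (see \cite[Chapters~4 and~6]{lt}) give
$$
\E\sup_g\sum\chi'_n|\langle Y_n,g\rangle|\leq\theta\,\E\|Y\|_{s'\to1}+4\,\E\Bigl\|\sum\sigma'_n\chi'_nY_n\Bigr\|_s.
$$
Each coordinate of the last sum is a sum of independent symmetric variables. By Theorem~R,
$$
\E\Bigl\|\sum\sigma'_n\chi'_nY_n\Bigr\|_s^s\leq C_sa^sD\bigl((\theta^2r)^{s/2}+\theta^2r\bigr).
$$
This accounts for $Q_2$ and $Q_3$.

Let $r_*$ and $t_*$ be the largest numbers of non-zero entries in a column and in a row of $Y$. There are at most $N^2$ non-zero columns, so Chernoff's bound gives $\E r_*=O(\theta r+\log N)$ and $\E t_*=O(\theta t+\log N)$. We have $Y=\sum\sigma_m\chi_mE_m$, where $E_m=\sum_nE_{nm}$ has at most one non-zero entry in each row and each column. Thus $E_mE_m^*$ and $E_m^*E_m$ are diagonal, and Theorem~LP gives
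$$
\E\|Y\|_{2\to2}^2=O\bigl(a^2\,\E(r_*+t_*)\log N\bigr).
$$
Finally, by duality and the inequality $\|y\|_s\leq\|y\|_\infty^{1-2/s}\|y\|_2^{2/s}$,
$$
\|Y\|_{s'\to1}=\|Y^*\|_{\infty\to s}\leq(ar_*)^{1-2/s}\bigl(N\|Y\|_{2\to2}^2\bigr)^{1/s}.
$$
Taking expectations and using H\"older's inequality gives the term with $Q_1$.
\end{proof}

In the rest of this section $U\la V$ means that $U\leq N^{c\delta}V$ for large $N$, with $c$ depending only on $p$ and $s$. A quantity is {\it negligible} if it is $\la N^{-\kappa}$ for some $\kappa>0$ independent of $\delta$. Negligible quantities tend to zero as $N\to\infty$ when $\delta$ is small enough.

\subsection{Proof of Theorem~\ref{gen}: sufficiency}

We may assume that $\phi(p)<s\leq2p$. The inequality $s>\phi(p)$ is equivalent to $\beta<s/p-1$, where $\beta=(1-2/p)(2-s/p)\geq0$. Choose $\gamma\in(0,1)$ with
\begin{equation}\label{gamma}
\beta<\gamma(s-1)<s/p-1.
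\end{equation}
Fix $k$ and a small $\delta$. Take $A$ and $\rho$ satisfying (\ref{c1})--(\ref{c3}), and put $\theta=N^{-\gamma}$.

Consider the entries $a(n,d)$ with $n+d\in A$. By (\ref{c2}) they do not exceed $N^2$. Those below $N^{-2}$ contribute at most $1/N$ to the norm of any row, and we ignore them. Split the others into $O(\log^2N)$ classes. First group them according to the dyadic interval $(a/2,a]$ containing the entry. Then subdivide according to the dyadic interval $(r/2,r]$ containing the number of entries of that group in the same column. If a class occupies $D$ columns, then $1\leq r\leq2N$, and (\ref{c2}) and (\ref{c3}) give
\begin{equation}\label{class}
a^qr\la N,\qquad a^pr^{p/2}D\la N^p,\qquad rD\leq2N^2.
\end{equation}

Delete each $n\in A$ for which $\rho(n)^pv_{n+k}^p>4N^{\delta-1}$. Delete also each $n$ whose row contains more than $(rD/N)\log^3N$ entries of some class. For large $N$ the remaining set $A_0$ has at least $N/2$ elements. Put $\xi(n)=\chi_n\sigma_n\rho(n)$ on $A_0$ and $\xi=0$ elsewhere, with $\chi_n$ as in Lemma~\ref{matrix}. Let $\mu$ be uniform on $\{n\in A_0:\chi_n\sigma_n=1\}$. With probability tending to $1$ this set has at least $\theta N/8$ elements. We estimate the quantities in Lemma~\ref{suf}, with exponent $s$, on this event.

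Since $\rho(n)v_{n+k}\la N^{-1/p}$ on $A_0$, we have $\Theta_1^s\la N^{1-s/p}$. By (\ref{c2}), $v_{k-n}/\rho(n)=a(n,-n)\la N^{1/q}$. Hence
$$
\Theta_2^s\la(\theta N)^{1-s}N^{s/q}=N^{\gamma(s-1)+1-s/p}.
$$
Both are negligible by (\ref{gamma}). For $\Theta_3$ we apply Lemma~\ref{matrix} to each class restricted to $A_0$, with $t\la rD/N$. Put $u=ar/N$. By (\ref{class}), $u\la(r/N)^{1/p}$ and $u^pD\la r^{p/2}$. Therefore
$$
Q_2\la u^sr^{-s/2}D\la(ur^{-1/2})^{s-p}\la N^{1-s/p}\quad\text{and}\quad Q_3\leq\theta^{2-s}Q_2
$$
are negligible. If $\theta r\leq1$, then $Q_1\la(a/N)^sN+Q_2\la N^{1-s/p}$. If $\theta r>1$, then
$$
Q_1\la\theta^{s-1}u^s(N+D)/r.
$$
Here $u^sN/r\la1$. Moreover,
\begin{alignat*}{2}
u^sD/r&\la(r/N)^{s/p-2}\leq N^\beta&\quad&\text{if }r\geq N^{2/p},\\
u^sD/r&\la r^{p/2-1}(r/N)^{s/p-1}\leq N^\beta&\quad&\text{if }r\leq N^{2/p}.
\end{alignat*}
So $Q_1\la N^{\beta-\gamma(s-1)}$ is negligible as well. By Markov's inequality, $\Theta_1$, $\Theta_2$ and $\Theta_3$ are all negligible for some outcome. If $\rho=1$ on $A$, then $\xi=1$ on the support of $\mu$. Lemma~\ref{suf} completes the proof.\qed

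\subsection{Proof of Theorem~\ref{mon} and Corollary~\ref{power}}

Since $T$ is invertible, $v_{d+k}$ is comparable to $v_d$ for fixed $k$, and we may take $k=0$. In both cases $W(l)=\max\{v_l,v_{-l}\}$ equals $\max_{|d|\leq l}v_d$. We first replace $A$ by an interval. Namely, we show that for each small $\delta$ and for arbitrarily large $N$ there are integers $m\geq0$ and $l$, and a number $\rho_0>0$, such that
\begin{equation}\label{int}
\begin{gathered}
N\la l\leq N^2,\qquad W(l)\la\min\{l^{1/2-1/p},(l/N)^{1/q}\},\\
\rho_0v_n\la N^{-1/p}\quad\text{and}\quad v_{-n}/\rho_0\la N^{1/q}\quad\text{for }m<n\leq m+l.
\end{gathered}
\end{equation}
Here $\rho_0=1$ in case (a) and $m=0$ in case (b).

Take $A$ and $\rho$ satisfying (\ref{c1})--(\ref{c3}), and delete the points with $\rho(n)^pv_n^p>2N^{\delta-1}$. In case (b) we have $v_d\geq1$, so (\ref{c2}) shows that ratios of values of $\rho$ on $A$ are at most $N^2$. Hence in both cases there is a set $A_0$ of remaining points with $N\la|A_0|$ on which $\rho_0\leq\rho\leq2\rho_0$.

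Put $h=\lceil2\log_2N\rceil+1$. In $A_0$ choose groups $P_h,\dots,P_1,P_0,P'_1,\dots,P'_h$, ordered from left to right, each with $g=\lfloor|A_0|/(2h+1)\rfloor$ elements. Then $N\la g$. For $i\geq1$ let $l_i=\min P'_i-\max P_i\geq g$. Either $l_{i+1}\leq2l_i$ for some $i<h$, or $l_i\geq N^2$ for $i=h$. For this $i$ put $l=\min\{l_i,N^2\}$.

The differences between points of $P'_i$ and points of $P_i$ are at least $l$ and take at most $2l$ values. By monotonicity, there are $g^2$ entries $a(n,d)\geq W(l)/2$ in at most $2l$ columns. By (\ref{c2}), (\ref{c3}) and convexity,
$$
W(l)^qg^2/l\la N\quad\text{and}\quad W(l)^p\,l\,(g^2/l)^{p/2}\la N^p.
$$
This gives the first line of (\ref{int}). The inequalities in the second line hold for $n\in A_0$. By monotonicity they extend to $m<n\leq m+l$, where $m=\max P_i$ in case (a) and $m=0$ in case (b).

We now derive the conclusion from (\ref{int}) alone. Choose $\gamma$ with $0<\gamma(s-1)<s/p-1$ and put $\theta=N^{1-\gamma}/l$. For small $\delta$ we have $\theta\leq1$. Let $\xi(n)=\chi_n\sigma_n\rho_0$ on $(m,m+l]$ and $\xi=0$ elsewhere, and let $\mu$ be uniform on $\{n:\chi_n\sigma_n=1\}$. With probability tending to $1$, the supports of $\xi$ and $\mu$ have sizes comparable to $N^{1-\gamma}$. Then $\Theta_1$ and $\Theta_2$ are negligible, exactly as in the previous proof.

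Apply Lemma~\ref{matrix} to this interval, with $a=W(l)$, $r=t=l$ and $D=2l$. We obtain
\begin{align*}
Q_1^{1/s}&\la W(l)\theta^{1-1/s}\leq W(l)\theta^{1/q}\la N^{-\gamma/q},\\
Q_2^{1/s}&\la W(l)l^{1/s-1/2}\la l^{1/s-1/p},\\
Q_3^{1/s}&\la W(l)(\theta l)^{2/s-1}\la N^{1-2/p-(1-\gamma)(1-2/s)}.
\end{align*}
The last exponent equals $(\gamma(s-2)-2(s/p-1))/s<0$. All three quantities are negligible, and Lemma~\ref{suf} proves Theorem~\ref{mon}.

For Corollary~\ref{power}, suppose first that the shift is weakly supercyclic on $\ell_p(\Z)$. Then it satisfies $(S_p)$, and (\ref{int}) gives $l^{\alpha q}\la l/N$ and $l^{2\alpha}\la N^{1-2/p}$. Eliminating $N$ and letting $\delta\to0$, we get
$$
\alpha\Bigl(q+\frac{2p}{p-2}\Bigr)\leq1,\quad\text{that is,}\quad\alpha\leq\alpha_p.
$$
Conversely, note that $\alpha_p\leq1/2-1/p$ and $q\alpha_p\leq1/2$. Hence for $\alpha\leq\alpha_p$ conditions (\ref{int}) hold for large $l$, with $m=0$, $N=\lceil l^{1-q\alpha_p}\rceil$ and $\rho_0=N^{-1/p}l^{-\alpha}$. So the shift is weakly supercyclic on $\ell_s(\Z)$ for all $s>p$. If $\alpha<\alpha_p$, we apply this with a slightly smaller value of $p$.\qed

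\subsection{Proof of Proposition~\ref{comp}}

Let $0=l_0<l_1<\dots$ be integers. Put $w_0=1$ and $w_n=1/j$ for $l_{j-1}<|n|\leq l_j$. The shift is compact. It is not supercyclic, by the theorem of Salas \cite{sa2}, because its weights are symmetric.

There is a constant $K_j$, depending only on $j$ and $l_1,\dots,l_{j-1}$, such that $v_d\leq K_jj^d$ for $|d|\leq l_j$. Let $N=l_j-j$, $A=\{1,\dots,N\}$ and $\rho(n)=j^{-n}N^{-1/2}$. Put $K=K_jj^j$. For $k\leq j$ and $n\in A$ we have
$$
\rho(n)v_{n+k}\leq KN^{-1/2},\qquad a(n,-n)\leq KN^{1/2},\qquad a(n,d)\leq K\ \text{ if }n+d\in A.
$$
For $p=2$ the left-hand sides of (\ref{c1})--(\ref{c3}) are therefore at most $K^2$, $2K^2N$ and $2K^2N^2$. Choose $l_j$ inductively so that $2K^2\leq N^{1/j}$. Then $(S_2)$ holds. Since $\phi(2)=2$, Theorem~\ref{gen} gives weak supercyclicity for all $p>2$.\qed

\section{Concluding remarks and open problems}

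\subsection{The hypotheses of Theorems~\ref{bdd} and~\ref{main}}

If no rate of decay is imposed on the backward orbits, then boundedness in Theorem~\ref{bdd} cannot be weakened. Let $v_{-n}$ increase to infinity as slowly as we please, with $v_{-n-1}\leq2v_{-n}$, and put $v_n=1/v_{-n}$. Finitely supported vectors have backward orbits tending to zero and forward orbits of order $v_{-n}$. Since $v_nv_{-n}=1$, the shift is not supercyclic \cite{sa2}. By \cite[Theorem~1.6]{sh1}, it is not even weakly supercyclic on $\ell_2(\Z)$.

The proof of Theorem~\ref{main} relies on Parseval's identity and on spectral projections. This leaves the following question.

\begin{openq}
Does Theorem~$\ref{main}$ hold for operators on $L_p$ with $2<p<\infty$, at least when the backward orbits are absolutely summable?
\end{openq}

\subsection{Bilateral weighted shifts}

In \cite[Section~6.2]{sh1} it is asked whether the sufficient condition of \cite[Proposition~3.4]{sh1} is necessary. It is also asked whether some weakly hypercyclic shift has no orbit that is weakly dense along an exponentially growing sequence of times. Theorem~\ref{series} settles both points for weak hypercyclicity.

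Let $p>2$, and for $n\in\N$ put $v_n=2^{-n}$ and $v_{-n}=n^{1/2-1/p}$. This invertible shift is weakly hypercyclic on $\ell_p(\Z)$. For $x\neq0$ we have $\|T^nx\|\geq c_xn^{1/2-1/p}$ with $c_x>0$. Along exponentially growing times these norms grow exponentially, so the corresponding part of the orbit is weakly closed by \cite[Proposition~5.4]{sh1}. The condition of \cite[Proposition~3.4]{sh1} always gives weak density along such times, so it is not necessary.

Finally, we do not know whether the loss in Theorem~\ref{gen} is real. In our proof it comes only from the term $Q_1$ in Lemma~\ref{matrix}.

\begin{openq}
For arbitrary weights, do $(H_p)$ and $(S_p)$ imply weak hypercyclicity and weak supercyclicity, respectively, on $\ell_s(\Z)$ for every $s>p$? What happens in Corollary~$\ref{power}$ when $\alpha=\alpha_p$?
\end{openq}

\end{document}
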